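\documentclass{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\argmin}{\mathop{\mathrm{argmin}}}
\def\P{\mathrm{P}}
\def\E{\mathrm{E}}
\def\R{\mathbb{R}}
\def\CV{\mathrm{CV}}
\def\hbeta{\hat{\beta}}
\def\cA{\mathcal{A}}
\def\op{\mathrm{op}}
\def\half{\frac{1}{2}}

\title{The Lasso Problem and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All solutions of a lasso problem agree on the training data, but they need not
agree anywhere else. A natural question is: when is the lasso prediction at a new
point well-defined? We give an exact formula, valid for every distribution of the
data. The probability that a new response lands within the range of the competing
predictions equals the expected fraction of training residuals that are zero.

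A harder question is: when is the prediction stable under deletion of an
observation, so that cross-validation can be trusted? The lasso is not uniformly
stable, and existing high-dimensional guarantees for leave-one-out
cross-validation place strong conditions on the predictor distribution. We prove
that for any convex penalty and any predictor distribution, instability is
controlled by the fraction of training residuals near zero. Suppose that the
response has a Gaussian noise component. Then the lasso is stable, and
leave-one-out cross-validation is consistent, for arbitrary bounded predictors in
arbitrary dimension, provided that the tuning parameter diverges and the leverages
do not accumulate at one. Selecting $o(n)$ variables on average is enough for the
leverage condition. It is not needed if the predictors have a Gaussian component of
modest size, or if a small ridge term is added. An example shows that it cannot be
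dropped in general. No linear model or sparse truth is assumed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $z_i=(x_i,y_i)\in\R^p\times\R$, $i=0,1,2,\ldots$, be independent and
identically distributed. The pair $z_0$ serves as a test point. For a finite set
$S$ of training indices, we study
\begin{equation}
\label{eq:prob}
\hbeta_S \in \argmin_{\beta\in\R^p}\; Q_S(\beta), \qquad
Q_S(\beta)=\half\sum_{i\in S}(y_i-x_i^T\beta)^2+J(\beta).
\end{equation}
The main case is the lasso \citep{lasso}, $J(\beta)=\lambda\|\beta\|_1$. In this
scaling, the usual theoretical choice of $\lambda$ has order $\sqrt{n\log p}$.

\citet{unique} showed that the lasso solution is almost surely unique when the
predictors are continuously distributed, and asked how to cope with the remaining
cases, such as discrete predictors. The conditions for uniqueness have since been
sharpened and extended \citep{ali,schneider,mesforush}. For someone who uses the
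lasso to predict, however, uniqueness is not quite the property that matters. Two
binary predictors may coincide on the training set and differ at a test point, and
then the prediction depends on the solver. If we add a tiny amount of noise to
them, the solution becomes unique, but the prediction is no more trustworthy than
before. This leads to two questions.
\begin{itemize}
\item How much can different lasso solutions disagree at a new point?
\item How much does the prediction move when one observation is deleted? In
particular, does leave-one-out cross-validation estimate the error of the model
that was actually fitted?
\end{itemize}

To state our answer, fix any measurable rule that picks a solution $\hbeta_S$ from
the list $(z_i)_{i\in S}$, and write $f_S(x)=x^T\hbeta_S$. With
$[n]=\{1,\ldots,n\}$ and a loss function $\ell$, let
\begin{equation*}
R_S=\E\big[\ell(y_0,f_S(x_0))\,\big|\,(z_i)_{i\in S}\big], \qquad
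\CV_n=\frac1n\sum_{i=1}^n \ell\big(y_i,f_{[n]\setminus i}(x_i)\big).
\end{equation*}
Let $T_B$ denote clipping to $[-B,B]$. We call $\ell$ {\it regular}, with constants
$B$ and $L$, if it takes values in $[0,1]$ and
$|\ell(y,a)-\ell(y,b)|\leq L|T_Ba-T_Bb|$. Our assumption on the response is that
\begin{equation}
\label{eq:noise}
y_i=\mu_i+\sigma\epsilon_i, \qquad
\epsilon_i\sim N(0,1) \text{ independent of } (x_i,\mu_i), \quad \sigma>0.
\end{equation}
The joint law of $(x_i,\mu_i)$ is arbitrary. Thus $\mu_i$ may contain a nonlinear
signal, as well as further noise that is neither Gaussian nor homoskedastic.
Finally, $h_i$ denotes the {\it leverage} of observation $i$, the derivative of its
fitted value with respect to $y_i$.

\begin{theorem}
\label{thm:main}
Consider a sequence of lasso problems in which $p$, $\lambda$, and the law of $z_0$
may depend on $n$. Assume \eqref{eq:noise}, with $\sigma$ bounded away from zero
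and $\E|y_0|^3$ bounded. Assume that one of the following conditions holds, for
samples of size $n$ and of size $n+1$.
\begin{itemize}
\item[(a)] {\rm (Arbitrary predictors.)} We have $\|x_0\|_\infty\leq1$,
$\lambda\to\infty$, and
\begin{equation}
\label{eq:lev}
\lim_{\gamma\downarrow0}\;\limsup_{n\to\infty}\;\P(h_1>1-\gamma)=0.
\end{equation}
Condition \eqref{eq:lev} holds whenever the expected number of selected variables
is $o(n)$.
\item[(b)] {\rm (Continuous predictors.)} We have $z_i=C(w_i+g_i)$, where $C$ is a
fixed matrix, $g_i$ is standard Gaussian, and $w_i$ is any random vector
independent of $g_i$. Further,
\begin{equation*}
A^2\bigg(\frac1n+\frac{(\E M^2)^{1/2}}{\lambda}\bigg)\to0,
\qquad\text{where}\quad A=1+\frac{4\,\E\|W\|_\op}{\sqrt n}.
\end{equation*}
Here $W$ has rows $w_1,\ldots,w_n$, and $M=\max_{i\leq n}\|x_i\|_\infty$.
\item[(c)] {\rm (Elastic net.)} We have $\|x_0\|_\infty\leq1$, the term
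$\frac{\lambda_2}{2}\|\beta\|_2^2$ is added to the penalty, and
$(1+p/\lambda_2)^2(1/n+1/\lambda)\to0$.
\end{itemize}
Then, for every rule of choosing among solutions:
\begin{itemize}
\item[(i)] $\E|T_Bf_{[n]}(x_0)-T_Bf_{[n-1]}(x_0)|\to0$ for every $B$;
\item[(ii)] $\E(\CV_n-R_{[n]})^2\to0$ for every regular loss;
\item[(iii)] $\E|\CV_n-R_{[n]}|\to0$ for squared error loss, provided that the
squared errors $(y_0-f_{[n]}(x_0))^2$ and $(y_0-f_{[n-1]}(x_0))^2$ are uniformly
integrable.
\end{itemize}
\end{theorem}

In (a), the number of predictors and the dependence among them are unrestricted,
and the solution may be far from unique. In (b), the size of the selected model is
unrestricted. For example, if $z_0$ is centered Gaussian with any covariance, and
the predictors have variance at most one, then (b) asks only that
$\lambda/\sqrt{\log(np)}\to\infty$. The theorem is a consequence of finite-sample
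bounds, most of which hold for every convex penalty.

The link between stability and cross-validation goes back to \citet{devroye}. The
standard way to verify stability is through strong convexity \citep{bousquet},
which in our scaling needs $\|x_0\|_2^2/\lambda_2\to0$. The lasso has no such
curvature, and \citet{xu} proved that it is not uniformly stable. Guarantees for
cross-validating it have therefore come from restrictions on the design.
\citet{homrighausen} treat leave-one-out cross-validation in fixed dimension.
\citet{chetverikov} treat $K$-fold cross-validation in a sparse linear model under
eigenvalue conditions, and \citet{miolane} treat it for i.i.d.\ Gaussian
predictors. For $p$ proportional to $n$, the closest results that we know are those
of \citet{rad} and \citet{zou}, for strongly convex problems with Gaussian
predictors, and of \citet{patil}, for ridge regression with predictors that are
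linear transforms of independent variables. Those works exploit their models to get
sharper or more detailed conclusions. To our knowledge, consistency of leave-one-out
cross-validation for the high-dimensional lasso has not been shown before without a
model for the predictors. Conclusion (i) is also the kind of stability that is
taken as a hypothesis in work on the jackknife \citep{barber,steinberger}.

The main idea is to avoid comparing coefficient vectors, which may be neither
unique nor stable. In Section \ref{sec:unique}, we show that the prediction at a
point is encoded in the sign of a residual in the problem that includes that point.
In Section \ref{sec:stable}, we show that deleting an observation changes few of
these signs, unless many residuals are near zero, and we bound the probability of a
small residual in two different ways. Section \ref{sec:cv} derives the consequences
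for cross-validation and proves Theorem \ref{thm:main}. Section \ref{sec:example}
gives an example in which cross-validation fails, and Section \ref{sec:discuss}
concludes.

Unless we specify the lasso, $J:\R^p\to[0,\infty)$ is any convex function with
$J(0)=0$ and bounded sublevel sets. We take $n\geq3$. For $S=[n]$, we write $X$ for
the matrix with rows $x_i$, $y$ for the response vector, and $r=y-X\hbeta_{[n]}$ for
the residual vector. We write $r^{-j}$ for the residual vector of the problem on
$[n]\setminus j$, with coordinates indexed by that set. The standard normal density
is $\phi$, and $m=\phi(0)/\sigma$.

\section{When is the lasso prediction unique?}
\label{sec:unique}

\subsection{Basic facts and the KKT conditions}

The solution set of \eqref{eq:prob} is nonempty, compact, and convex. Hence the
{\it range of predictions}
\begin{equation*}
I_S(x)=\{x^T\beta:\beta\text{ minimizes }Q_S\}
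\end{equation*}
is a compact interval. A vector $\beta$ minimizes $Q_{[n]}$ if and only if it
satisfies the KKT condition
\begin{equation}
\label{eq:kkt}
X^T(y-X\beta)\in\partial J(\beta).
\end{equation}
We will combine this with monotonicity of the subdifferential. If
$J-\frac{\lambda_2}{2}\|\cdot\|_2^2$ is convex for some $\lambda_2\geq0$, then
\begin{equation}
\label{eq:mono}
(v-v')^T(\beta-\beta')\geq\lambda_2\|\beta-\beta'\|_2^2
\quad\text{for all } v\in\partial J(\beta),\; v'\in\partial J(\beta').
\end{equation}
One may always take $\lambda_2=0$. The following facts are standard.

\begin{lemma}
\label{lem:basic}
For any $X$ and $y$, the following hold.
\begin{itemize}
\item[(i)] All solutions have the same residual $r$. Moreover,
$\|r\|_2\leq\|y\|_2$ and $J(\hbeta_{[n]})\leq\half\|y\|_2^2$.
\item[(ii)] Replacing $(X,y)$ by $(OX,Oy)$, for an orthogonal matrix $O$, replaces
$r$ by $Or$.
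\item[(iii)] As a function of $y_i$, the residual $r_i$ is nondecreasing and
$1$-Lipschitz. Thus $h_i=1-\partial r_i/\partial y_i$ exists for almost every
$y_i$, and lies in $[0,1]$. If \eqref{eq:mono} holds with $\lambda_2>0$, then
$h_i\leq\|x_i\|_2^2/(\lambda_2+\|x_i\|_2^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The loss is strictly convex in $X\beta$, and
$Q_{[n]}(\hbeta_{[n]})\leq Q_{[n]}(0)$.

(ii) The criterion is unchanged.

(iii) Increase $y_i$ by $s>0$, and let $d$ and $b$ be the resulting changes in the
residual and in a solution. Then $x_i^Tb=s-d_i$, and $x_k^Tb=-d_k$ for $k\neq i$.
By \eqref{eq:kkt} and \eqref{eq:mono},
\begin{equation*}
d_i(s-d_i)\geq\sum_{k\neq i}d_k^2+\lambda_2\|b\|_2^2\geq0,
\end{equation*}
so $0\leq d_i\leq s$. If $d_i<s$, then $\|b\|_2\geq(s-d_i)/\|x_i\|_2$, and the
display gives $d_i\|x_i\|_2^2\geq\lambda_2(s-d_i)$. This is the last claim.
\end{proof}

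For the lasso, we also use a result of \citet{df}. For any $X$ and $\lambda>0$, and
almost every $y$, the fit $X\hbeta_{[n]}$ is locally affine in $y$. Its Jacobian is
the projection onto the span of the columns in $\cA$, where $\cA$ is the support of
any solution. So $h_i$ is the ordinary least squares leverage in the selected model.
Under \eqref{eq:noise}, exchangeability then gives
\begin{equation}
\label{eq:df}
\E h_1=\frac{\E\,\mathrm{rank}(X_\cA)}{n}\leq\frac{\E|\cA|}{n}.
\end{equation}

\subsection{Deleting an observation}

Our first tool bounds the total effect of one observation on all of the other
residuals. It reflects the strong concavity of the dual problem, which is also the
basis of safe screening rules \citep{fercoq}.

\begin{lemma}
\label{lem:delete}
Let $\beta'$ be any solution of the problem on $[n]\setminus j$, and let
$e_j=y_j-x_j^T\beta'$. Then
\begin{equation}
\label{eq:delete}
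\Delta_j:=\sum_{i\neq j}(r_i-r_i^{-j})^2\leq r_j(e_j-r_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=\hbeta_{[n]}$. Apply \eqref{eq:mono} with $v=\sum_ir_ix_i$ and
$v'=\sum_{i\neq j}r_i^{-j}x_i$. We have $x_i^T(\beta-\beta')=r_i^{-j}-r_i$ for
$i\neq j$, and $x_j^T(\beta-\beta')=e_j-r_j$. Therefore
$0\leq-\Delta_j+r_j(e_j-r_j)$.
\end{proof}

The next lemma is a set-valued form of the leave-one-out lemma of \citet{craven}.
\citet{gibbs} use a related link, between the signs of dual variables and
leave-one-out coverage, for quantile regression.

\begin{lemma}
\label{lem:sign}
The residual $r_j$ is positive, zero, or negative according to whether $y_j$ lies
above, inside, or below the interval $I_{[n]\setminus j}(x_j)$.
\end{lemma}

\begin{proof}
If $r_j\neq0$, then \eqref{eq:delete} gives $r_je_j\geq r_j^2>0$ for every solution
$\beta'$. So $y_j$ lies strictly on the stated side of the interval. If $r_j=0$,
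then observation $j$ contributes nothing to \eqref{eq:kkt}. Hence $\hbeta_{[n]}$
also solves the problem on $[n]\setminus j$, and
$y_j=x_j^T\hbeta_{[n]}\in I_{[n]\setminus j}(x_j)$. These cases are exhaustive.
\end{proof}

Taking expectations and using exchangeability, we obtain an exact answer to our
first question.

\begin{lemma}
\label{lem:identity}
For any distribution of $z_0$,
\begin{equation*}
\P\big(y_0\in I_{[n-1]}(x_0)\big)=\frac1n\,\E\,\#\{i\leq n:r_i=0\}.
\end{equation*}
\end{lemma}

Under \eqref{eq:noise}, $y_0$ falls in any nondegenerate interval with positive
probability. In that case the prediction is almost surely unique if and only if,
almost surely, no training residual vanishes. We quantify this in Section
\ref{sec:cv}.

\section{When is the lasso prediction stable?}
\label{sec:stable}

\subsection{Sign changes}

Our measure of instability is the probability that deleting one observation changes
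the sign of the residual of another, with zeros counted as changes:
\begin{equation*}
\kappa_n=\P\big(r_1\,r_1^{-2}\leq0\big).
\end{equation*}
The fraction of pairs $i\neq j$ with $r_ir_i^{-j}\leq0$ is an unbiased estimate of
$\kappa_n$. It can be computed from the fits that cross-validation already
produces.

Apply Lemma \ref{lem:sign} to observation $1$, in the samples $[n]$ and
$[n]\setminus2$. We find that $r_1r_1^{-2}>0$ exactly when $y_1$ lies above both
ranges of predictions or below both. Therefore
\begin{equation}
\label{eq:hull}
\kappa_n=\P\Big(y_1\in\mathrm{conv}\big(I_{[n]\setminus1}(x_1)\cup
I_{[n]\setminus\{1,2\}}(x_1)\big)\Big).
\end{equation}
The right side concerns only out-of-sample predictions, and covers all solutions at
once. The definition of $\kappa_n$, on the other hand, concerns only in-sample
residuals. A sign change forces $|r_1|\leq|r_1-r_1^{-2}|$. So for any $\delta>0$,
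possibly random,
\begin{equation}
\label{eq:split}
\kappa_n\leq\P(|r_1|\leq\delta)+\P\big(|r_1-r_1^{-2}|>\delta\big).
\end{equation}
We begin with the second term. Let $\Gamma_n=\E\Delta_1$. By exchangeability,
\begin{equation}
\label{eq:share}
\E(r_1-r_1^{-2})^2=\frac{\Gamma_n}{n-1},
\end{equation}
so it is enough to have $\Gamma_n=o(n)$.

\begin{lemma}
\label{lem:gamma}
Let $K=(\E|y_0|^3)^{1/3}$ and $M=\max_{i\leq n}\|x_i\|_\infty$.
\begin{itemize}
\item[(i)] For any $J$, $\Gamma_n\leq\frac14\E(y_0-f_{[n-1]}(x_0))^2$.
\item[(ii)] If $J\geq\lambda\|\cdot\|_1$ and $\|x_0\|_\infty\leq1$, then
$\Gamma_n\leq K^2+nK^3/(2\lambda)$.
\item[(iii)] For the lasso, with any $X$ and any $y\neq0$, we have $r\neq0$ and
\begin{equation*}
\frac1n\sum_{j=1}^n\frac{\Delta_j}{\|r\|_2^2}\leq\rho_n:=
\frac1n+\frac{2M\|y\|_2}{\lambda\sqrt n}.
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) This follows from \eqref{eq:delete}, since $r_j(e_j-r_j)\leq e_j^2/4$.

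For the other two parts, let $V=\min Q_{[n]}$. Any solution $\beta'$ on
$[n]\setminus j$ satisfies
$\lambda\|\beta'\|_1\leq\min Q_{[n]\setminus j}\leq V$. Hence
$|e_j|\leq|y_j|+MV/\lambda$, and summing \eqref{eq:delete} gives
\begin{equation}
\label{eq:sum}
\sum_{j=1}^n\Delta_j\leq\|r\|_2\|y\|_2+\frac{M\sqrt n\,\|r\|_2V}{\lambda}.
\end{equation}

(ii) Insert $\|r\|_2\leq\|y\|_2$ and $V\leq\half\|y\|_2^2$ into \eqref{eq:sum}.
Then divide by $n$, and use $\E\|y\|_2^2\leq nK^2$ and
$\E\|y\|_2^3\leq n^{3/2}K^3$.

(iii) Write $\hbeta=\hbeta_{[n]}$. By \eqref{eq:kkt},
$\lambda\|\hbeta\|_1=r^TX\hbeta=r^Ty-\|r\|_2^2$. So $V\leq\|r\|_2\|y\|_2$, and the
second term in \eqref{eq:sum} is at most $M\sqrt n\,\|y\|_2\|r\|_2^2/\lambda$. If
$\hbeta=0$, then $r=y$ and the first term equals $\|r\|_2^2$. If $\hbeta\neq0$,
then $\lambda=\|X^Tr\|_\infty\leq M\sqrt n\,\|r\|_2$. So $r\neq0$, and the first
term obeys the same bound as the second.
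\end{proof}

It remains to bound the first term in \eqref{eq:split}, the probability of a small
residual.

\subsection{Arbitrary predictors}

Here the only source of randomness that we use is the noise in $y_1$. If the
leverage is not close to one, then $r_1$ moves with $y_1$, and so it cannot
concentrate near zero.

\begin{lemma}
\label{lem:small}
Assume \eqref{eq:noise}. For any $\delta>0$ and $\gamma\in(0,1]$,
\begin{equation}
\label{eq:small}
\P(|r_1|\leq\delta)\leq\P(h_1>1-\gamma)+\frac{2m\delta}{\gamma}.
\end{equation}
Consequently,
\begin{equation}
\label{eq:kappa1}
\kappa_n\leq\P(h_1>1-\gamma)
+3\bigg(\frac{m^2\,\Gamma_n}{\gamma^2(n-1)}\bigg)^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on everything except $\epsilon_1$. Then $y_1$ has a density bounded by
$m$. By Lemma \ref{lem:basic}(iii), the set $U$ of values of $y_1$ with
$|r_1|\leq\delta$ is an interval, and $\int_U(1-h_1)\,dy_1\leq2\delta$. So the part
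of $U$ on which $h_1\leq1-\gamma$ has Lebesgue measure at most $2\delta/\gamma$.
This proves \eqref{eq:small}. By \eqref{eq:split}, \eqref{eq:share}, and Markov's
inequality,
\begin{equation*}
\kappa_n\leq\P(h_1>1-\gamma)+\frac{2m\delta}{\gamma}
+\frac{\Gamma_n}{(n-1)\delta^2}.
\end{equation*}
Minimizing over $\delta$ gives \eqref{eq:kappa1}.
\end{proof}

\noindent
{\it Remark 1.} Consider the lasso with $\|x_0\|_\infty\leq1$. Taking
$\gamma=1/2$, and using \eqref{eq:df} and Lemma \ref{lem:gamma}(ii), we get
\begin{equation*}
\kappa_n\leq\frac{2\,\E|\cA|}{n}+c\,\min\{\lambda,n\}^{-1/3},
\end{equation*}
where $c$ depends only on $K$ and $\sigma$. The dimension $p$ does not appear, even
through a logarithm. If the prediction risk is bounded, then Lemma
\ref{lem:gamma}(i) improves the last term to order $n^{-1/3}$.

\smallskip\noindent
{\it Remark 2.} Condition \eqref{eq:lev} also allows models of size proportional to
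$n$. Suppose that $\|x_i\|_\infty\leq1$, $|\cA|\leq n$, and that $X_\cA$ with row
$i$ removed has full column rank and smallest singular value at least $c\sqrt n$.
Then $h_i/(1-h_i)\leq|\cA|/(c^2n)\leq c^{-2}$. So a lower bound on sparse
eigenvalues implies \eqref{eq:lev}, although it is far from necessary.

\subsection{Continuous predictors}

We now remove the leverage condition when the predictors have a Gaussian component.
This is a quantitative counterpart of the theorem that continuous predictors give
a unique solution.

By Lemma \ref{lem:basic}(ii), the direction of the residual rotates with the data.
A Gaussian component makes the law of the data insensitive to small rotations, so
this direction cannot stay close to the coordinate hyperplanes. The proof
integrates by parts along rotations, as in Stein's method on the orthogonal group
\citep{meckes}. It requires no smoothness of the residual in any other direction.

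\begin{lemma}
\label{lem:rotate}
Let $Z=W+G\in\R^{n\times q}$, where $W$ is fixed and $G$ has independent standard
normal entries. Let $u=u(Z)$ be a unit vector in $\R^n$, defined and measurable on
a rotation-invariant set of full measure, such that $u(OZ)=Ou(Z)$ for all
orthogonal $O$. Then for all $t>0$,
\begin{equation*}
\frac1n\sum_{i=1}^n\P\Big(|u_i|\leq\frac{t}{\sqrt n}\Big)
\leq t\bigg(1+\frac{4\|W\|_\op}{\sqrt n}\bigg).
\end{equation*}
\end{lemma}

\begin{proof}
Fix $i\neq j$. Let $N$ be the antisymmetric matrix with $N_{ij}=1$, $N_{ji}=-1$,
and all other entries zero, and let $O_\theta=\exp(\theta N)$. The matrix
$O_\theta Z$ has the same law as $O_\theta W+G$. So for any smooth function $F$ on
$\R^n$,
\begin{equation*}
\E F(O_\theta u)=(2\pi)^{-nq/2}\int F(u(Z))
\exp\Big(-\half\|Z-O_\theta W\|_F^2\Big)\,dZ.
\end{equation*}
Both sides may be differentiated under the integral, since $F$ and $\nabla F$ are
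bounded on the unit sphere. At $\theta=0$, we get
\begin{equation*}
\E\big[\nabla F(u)^TNu\big]=\E\big[F(u)\,\mathrm{tr}(G^TNW)\big]
=\E\big[F(u)D_{ij}\big],
\qquad D=GW^T-WG^T.
\end{equation*}
Take $F(u)=\psi(u_i)u_j$, for a smooth function $\psi$. Then
$\nabla F(u)^TNu=\psi'(u_i)u_j^2-u_i\psi(u_i)$. Summing over $j\neq i$, and using
$D_{ii}=0$, gives
\begin{equation}
\label{eq:ibp}
\E\big[\psi'(u_i)(1-u_i^2)\big]
=(n-1)\,\E\big[u_i\psi(u_i)\big]+\E\big[\psi(u_i)(Du)_i\big].
\end{equation}

Let $0<\eta<\eta'$. Choose $\psi$ nondecreasing, with $\psi'=1$ on $[-\eta,\eta]$
and $|\psi|\leq\eta'$. Sum \eqref{eq:ibp} over $i$. Since $\|u\|_1\leq\sqrt n$ and
$\|Du\|_1\leq\sqrt n\,\|D\|_\op$, the right side is at most
$\eta'\sqrt n\,(n-1+\E\|D\|_\op)$. The left side is at least
\begin{equation*}
\sum_i\E\big[1\{|u_i|\leq\eta\}(1-u_i^2)\big]
\geq\sum_i\P(|u_i|\leq\eta)-\eta\sqrt n.
\end{equation*}
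Letting $\eta'\downarrow\eta$, we conclude that
\begin{equation*}
\sum_i\P(|u_i|\leq\eta)\leq\eta\sqrt n\,\big(n+\E\|D\|_\op\big).
\end{equation*}

Finally, write $W^T=V_0W_0$, where $V_0$ has at most $n$ columns, these columns are
orthonormal, and $\|W_0\|_\op=\|W\|_\op$. The matrix $GV_0$ is standard Gaussian
and has size at most $n\times n$, so $\E\|GV_0\|_\op\leq2\sqrt n$. Hence
$\E\|D\|_\op\leq4\sqrt n\,\|W\|_\op$. Taking $\eta=t/\sqrt n$ completes the proof.
\end{proof}

Both this lemma and Lemma \ref{lem:gamma}(iii) are relative to the size of $r$.
They can therefore be combined even when the residuals are all very small.

\begin{lemma}
\label{lem:cont}
Consider the lasso. Assume \eqref{eq:noise}, and that $z_i=C(w_i+g_i)$ as in
Theorem \ref{thm:main}(b). Then
\begin{equation}
\label{eq:kappa2}
\kappa_n\leq3\,(A^2\,\E\rho_n)^{1/3}, \qquad
\E\rho_n\leq\frac1n+\frac{2(\E M^2\cdot\E y_0^2)^{1/2}}{\lambda}.
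\end{equation}
\end{lemma}

\begin{proof}
We have $[X\;\,y]=(W+G)C^T$, and $y\neq0$ almost surely. By Lemmas
\ref{lem:basic}(ii) and \ref{lem:gamma}(iii), the vector $u=r/\|r\|_2$ satisfies
the hypotheses of Lemma \ref{lem:rotate}, conditionally on $W$. Averaging over $W$
and using exchangeability gives $\P(|u_1|\leq t/\sqrt n)\leq tA$. Exchangeability
and Lemma \ref{lem:gamma}(iii) also give
\begin{equation*}
\E\,\frac{(r_1-r_1^{-2})^2}{\|r\|_2^2}
=\frac{1}{n(n-1)}\,\E\sum_{j=1}^n\frac{\Delta_j}{\|r\|_2^2}
\leq\frac{\E\rho_n}{n-1}.
\end{equation*}
Now \eqref{eq:split}, with $\delta=t\|r\|_2/\sqrt n$, yields
$\kappa_n\leq tA+2\E\rho_n/t^2$. The choice $t^3=\E\rho_n/A$ proves the first
bound. The second follows from the Cauchy--Schwarz inequality.
\end{proof}

\noindent
{\it Remark.} Suppose that $x_i=v_i+sg_i'$, where $v_i$ has any distribution and
$g_i'$ is independent standard Gaussian noise. Let
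$y_i=x_i^T\beta^*+\sigma\epsilon_i$, for any $\beta^*$ with $\E|y_0|^3$ bounded.
Then we may take $w_i=(v_i/s,0)$. If the $v_i$ have independent random signs as
entries, $s\leq1$, and $p$ is proportional to $n$, then $A=O(1/s)$. For $\lambda$
of order at least $\sqrt n$, a perturbation of size $s=n^{-a}$ with $0<a<1/4$
therefore suffices, however many variables are selected.

\section{Cross-validation}
\label{sec:cv}

\subsection{From signs to predictions}

Identity \eqref{eq:hull} measures the gap between two predictions by the chance
that the response falls into it. To turn this into a distance, define
\begin{equation*}
\omega_B(\kappa)=\inf_{b>0}\bigg\{\P(|\mu_0|>b)
+\frac{\sigma\kappa}{2B\,\phi((B+b)/\sigma)}\bigg\}.
\end{equation*}
This tends to zero with $\kappa$. If $\mu_0$ is bounded, it is at most a constant
times $\kappa$.

\begin{lemma}
\label{lem:dist}
Assume \eqref{eq:noise}. Let $a$ and $a'$ be functions of $x_0$ and the training
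data, and suppose that $y_0$ lies in the closed interval between them with
probability at most $\kappa$. Then $\E|T_Ba-T_Ba'|\leq2B\,\omega_B(\kappa)$.
\end{lemma}

\begin{proof}
Condition on $(a,a',\mu_0)$, which is independent of $\epsilon_0$. If
$|\mu_0|\leq b$, the density of $y_0$ is at least $\phi((B+b)/\sigma)/\sigma$ on
$[-B,B]$. The interval between $a$ and $a'$ meets $[-B,B]$ in a set of length
$|T_Ba-T_Ba'|$. If $|\mu_0|>b$, we bound this length by $2B$. Taking expectations
gives the result.
\end{proof}

Letting $\delta\downarrow0$ and then $\gamma\downarrow0$ in \eqref{eq:small} shows
that $\P(r_1=0)\leq\P(h_1=1)\leq\E h_1$. We combine this with \eqref{eq:df} and
Lemmas \ref{lem:identity} and \ref{lem:dist}, taking $a$ and $a'$ to be the two
ends of the range of predictions.

\begin{lemma}
\label{lem:width}
Assume \eqref{eq:noise}. For the lasso, with any predictor distribution and any
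$\lambda>0$, the expected length of $I_{[n-1]}(x_0)\cap[-B,B]$ is at most
$2B\,\omega_B(\E|\cA|/n)$.
\end{lemma}

Thus, whenever the lasso is sparse relative to $n$, all of its solutions make
nearly the same predictions, however much their supports differ.

\subsection{A finite-sample bound}

The passage from stability to cross-validation uses a covariance calculation in the
style of \citet{devroye} and \citet{kale}.

\begin{theorem}
\label{thm:cv}
Assume \eqref{eq:noise}. For any convex penalty as above, any rule of choosing among
solutions, and any regular loss with constants $B$ and $L$,
\begin{equation*}
\E(\CV_n-R_{[n]})^2\leq\frac{1}{2n}
+4BL\big(\omega_B(\kappa_n)+\omega_B(\kappa_{n+1})\big).
\end{equation*}
\end{theorem}

\begin{proof}
Let $S$ have size $k-1$, and let $j\in S$. By \eqref{eq:hull} and exchangeability,
$y_0$ lies between $f_S(x_0)$ and $f_{S\setminus j}(x_0)$ with probability at most
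$\kappa_k$. Lemma \ref{lem:dist} gives
\begin{equation}
\label{eq:stab}
\E\big|T_Bf_S(x_0)-T_Bf_{S\setminus j}(x_0)\big|\leq2B\,\omega_B(\kappa_k).
\end{equation}
Since $\ell$ takes values in $[0,1]$, it follows that
\begin{equation}
\label{eq:lossstab}
\E\big(\ell(y_0,f_S(x_0))-\ell(y_0,f_{S\setminus j}(x_0))\big)^2
\leq2BL\,\omega_B(\kappa_k).
\end{equation}

For $i\neq j$, define
\begin{equation*}
\xi_i=\ell\big(y_i,f_{[n]\setminus i}(x_i)\big)-R_{[n]\setminus i}, \qquad
\xi_i^j=\ell\big(y_i,f_{[n]\setminus\{i,j\}}(x_i)\big)-R_{[n]\setminus\{i,j\}}.
\end{equation*}
Both have mean zero given all observations other than $z_i$, and $\xi_j^i$ does not
depend on $z_i$. Hence $\E\xi_i\xi_j^i=\E\xi_i^j\xi_j^i=0$, and by symmetry
$\E\xi_i^j\xi_j=0$. Therefore
\begin{equation*}
\E\xi_i\xi_j=\E(\xi_i-\xi_i^j)(\xi_j-\xi_j^i)\leq2BL\,\omega_B(\kappa_n).
\end{equation*}
Here we used the Cauchy--Schwarz inequality, and the fact that $\xi_i-\xi_i^j$ is a
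conditionally centered version of the difference in \eqref{eq:lossstab}, with $z_i$
as the test point and $k=n$. Since $\E\xi_i^2\leq1/4$,
\begin{equation*}
\E\Big(\frac1n\sum_i\xi_i\Big)^2\leq\frac{1}{4n}+2BL\,\omega_B(\kappa_n).
\end{equation*}
Also, Jensen's inequality and \eqref{eq:lossstab} with $k=n+1$ give
$\E(R_{[n]\setminus i}-R_{[n]})^2\leq2BL\,\omega_B(\kappa_{n+1})$. The result
follows from
\begin{equation*}
\CV_n-R_{[n]}=\frac1n\sum_i\xi_i+\frac1n\sum_i\big(R_{[n]\setminus i}-R_{[n]}\big)
\end{equation*}
and the inequality $(a+b)^2\leq2a^2+2b^2$.
\end{proof}

\noindent
{\it Remark.} Let $\hat\lambda$ minimize $\CV_n$ over a finite grid $\Lambda$. Then
\begin{equation*}
\E\Big[R_{[n]}(\hat\lambda)-\min_{\lambda\in\Lambda}R_{[n]}(\lambda)\Big]
\leq2\bigg(\sum_{\lambda\in\Lambda}
\E\big(\CV_n(\lambda)-R_{[n]}(\lambda)\big)^2\bigg)^{1/2}.
\end{equation*}
So for a regular loss, and a grid of bounded size whose points satisfy the
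conditions of Theorem \ref{thm:main}, the cross-validated lasso predicts
asymptotically as well as the best lasso on the grid. If $\mu_0$ is bounded and the
bounds on $\kappa_n$ and $\kappa_{n+1}$ are polynomially small, the grid may grow
like a power of $n$.

\subsection{Proof of Theorem \ref{thm:main}}

We first show that $\kappa_n\to0$. The same argument applies to $\kappa_{n+1}$.

In case (a), Lemma \ref{lem:gamma}(ii) gives $\Gamma_n/n\to0$. In
\eqref{eq:kappa1}, we let $n\to\infty$ and then $\gamma\downarrow0$. By
\eqref{eq:df} and Markov's inequality, $\E|\cA|=o(n)$ implies \eqref{eq:lev}, as
claimed. Case (b) is Lemma \ref{lem:cont}. In case (c), take
$\gamma=(1+p/\lambda_2)^{-1}$. Then $h_1\leq1-\gamma$ by Lemma
\ref{lem:basic}(iii), so the first term in \eqref{eq:kappa1} vanishes. The second
term tends to zero by Lemma \ref{lem:gamma}(ii).

Next, $\E\mu_0^2+\sigma^2=\E y_0^2$ is bounded, and $\sigma$ is bounded away from
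zero. So for fixed $B$, the convergence of $\omega_B(\kappa)$ to zero as
$\kappa\to0$ is uniform along the sequence of problems. Conclusion (i) now follows
from \eqref{eq:stab}, and (ii) follows from Theorem \ref{thm:cv}.

For (iii), the loss $\ell_B(y,a)=(T_By-T_Ba)^2/(4B^2)$ is regular, and
\begin{equation*}
0\leq(y-a)^2-4B^2\ell_B(y,a)\leq(y-a)^2\,1\{\max(|y|,|a|)>B\}.
\end{equation*}
Take $y=y_0$, and let $a$ be either $f_{[n]}(x_0)$ or $f_{[n-1]}(x_0)$. Both $y$
and $a$ have bounded second moments. By uniform integrability, the expectation of
the right side tends to zero as $B\to\infty$, uniformly in $n$. Hence $\CV_n$ and
$R_{[n]}$ for squared error are approximated in $L^1$, uniformly in $n$, by $4B^2$
times their versions for $\ell_B$. Applying (ii) to $\ell_B$ and letting
$B\to\infty$ completes the proof. \qed

\section{An example in which cross-validation fails}
\label{sec:example}

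We show that \eqref{eq:lev} cannot be removed from Theorem \ref{thm:main}(a), even
when $\lambda$ has order $n$.

Let $k_i$ be uniform on $\{1,\ldots,n^3\}$, and let $y_i\sim N(1,1)$ be independent
of $k_i$. Use one predictor for each sign vector $s\in\{-1,1\}^{n^3}$, taking the
value $s_{k_i}$ at observation $i$. A coefficient vector represents the function
$f=\sum_s\beta_ss$. The cube is the convex hull of the sign vectors, so the least
$\ell_1$ norm that represents a given $f$ is $\|f\|_\infty$. The lasso thus
minimizes
\begin{equation*}
\half\sum_{i\in S}(y_i-f(k_i))^2+\lambda\|f\|_\infty.
\end{equation*}

Take $\lambda=n/2$. With probability tending to one, $k_1,\ldots,k_n$ are distinct
and $\sum_{i\in S}|y_i|>\lambda$ for $S=[n]$ and every $S=[n]\setminus j$. The
solutions are then exactly the functions with $\|f\|_\infty=\theta_S$ and
$f(k_i)=T_{\theta_S}y_i$ for $i\in S$, where
$\sum_{i\in S}(|y_i|-\theta_S)_+=\lambda$. Uniformly over these sets $S$, the level
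$\theta_S$ converges in probability to the root $\theta>0$ of
$\E(|y_0|-\theta)_+=1/2$.

At unseen points, every prediction in $[-\theta_S,\theta_S]$ is allowed. Consider
the rule that predicts $(-1)^{|S|}\theta_S$ there. For squared error loss,
\begin{equation*}
|\CV_n-R_{[n]}|\to\E(y_0+\theta)^2-\E(y_0-\theta)^2=4\theta
\quad\text{in probability}.
\end{equation*}
The fraction of zero residuals tends to $\P(|y_0|\leq\theta)>0$, in agreement with
Lemma \ref{lem:identity}.

\section{Discussion}
\label{sec:discuss}

We studied the lasso through its predictions at new points. Section
\ref{sec:unique} showed that non-uniqueness of these predictions corresponds
exactly to zero training residuals. Section \ref{sec:stable} showed that
instability requires training residuals near zero. It then gave three ways to rule
these out: leverages that stay away from one, a Gaussian component in the
predictors, or a small ridge term. Section \ref{sec:cv} deduced that leave-one-out
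cross-validation is consistent in each case. Apart from the bounds on $\Gamma_n$
and $\rho_n$, and the identification of the leverages, nothing in the argument is
special to the $\ell_1$ penalty.

The results have limits. We do not claim that the rates are optimal; the exponent
$1/3$ comes from the simple split \eqref{eq:split}. The noise assumption
\eqref{eq:noise} excludes discrete responses, unless they are jittered before
fitting, although Lemmas \ref{lem:delete}--\ref{lem:identity} and \ref{lem:gamma}
still apply to them. Our tuning guarantee is over a grid, not over the whole path.
Finally, the argument says nothing about exact interpolation, where every residual
vanishes, and the failure in Section \ref{sec:example} relies on an arbitrary
choice among solutions. We do not know whether a canonical choice, such as the
solution of minimum $\ell_2$ norm, is stable without condition \eqref{eq:lev}.

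\end{document}
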